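\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ent}{\mathcal{H}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\op}[1]{\texttt{#1}}

\title{Graph Coarsening without Separator Theorems,\\
with an Application to Succinct Encodings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of a theorem of Hammer, Kammer and Meintrup: for an
$n$-vertex planar or $H$-minor-free graph, a succinct encoding with
constant-time adjacency, degree and neighborhood queries can be constructed in
$O(n)$ time with $O(n)$ bits of working memory.

The original proof runs a recursive separator search on a minor built from
several types of vertex sets. Our proof uses no separator theorem. We set aside
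the vertices of high degree, contract stars for $O(\log\log n)$ rounds, and
group the resulting components in one scan. The only structural fact needed is
that every minor of the input has a vertex of bounded degree. The construction
is deterministic and is the same for planar and for $H$-minor-free graphs.
\end{abstract}

\section{Introduction}

Adjacency arrays for an $n$-vertex planar graph take $\Theta(n\log n)$ bits,
although $O(n)$ bits determine the graph up to isomorphism. For a graph class,
let $\Ent(n)$ be its \emph{entropy}, the binary logarithm of the number of its
unlabeled $n$-vertex graphs. An encoding with $\Ent(n)+o(n)$ bits is called
\emph{succinct}. Blelloch and Farzan~\cite{BF}, building on Blandford, Blelloch
and Kash~\cite{BBK}, gave succinct encodings with constant-time queries for
graphs with small separators. If memory is scarce, the encoding also has to be
built in little space. The main theorem of Hammer, Kammer and
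Meintrup~\cite{HKM} says that, for planar graphs and for $H$-minor-free graphs
with $H$ fixed, $O(n)$ time and $O(n)$ bits suffice to build a succinct encoding
with constant-time adjacency, degree and neighborhood queries.

The difficulty is to cut the graph into small pieces that share few vertices,
without spending a word per vertex. In~\cite{HKM} the graph is partitioned into
connected sets called clouds. These are classified as big, critical, bridge and
leaf clouds, with two further types for $H$-minor-free graphs. Bridge and leaf
clouds with equal neighborhoods are collected into meta nodes, which can be
expanded again through a colored family of overlapping spanning trees. A
separator algorithm~\cite{LT,KR} is then applied recursively to the coarse
graph, with a special case for meta nodes of large weight.

We reprove the theorem in full (Theorems~\ref{thm:planar}
and~\ref{thm:general}) without this classification, without meta nodes and
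without a separator algorithm. The pieces are found in three steps.
\begin{enumerate}
\item We remove the few vertices of high degree. A big cloud can then absorb
the small clouds next to it and still have polylogarithmic size.
\item We repeatedly contract a heavy star forest, skipping the stars that are
too large. A skipped star carries few edges compared with its size, so few
edges remain between the final clusters.
\item We delete the ends of the remaining edges, order the components by a
deleted neighbor of least degree, and cut this list into groups of equal length.
An inequality of Chiba and Nishizeki~\cite{CN} bounds the total boundary of
the groups.
\end{enumerate}
We also describe the encoding itself, so that its construction can be checked
without consulting~\cite{BF}. The only results we rely on are Mader's degree
bound and two general-purpose data structures. Our pieces are somewhat larger
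than those of~\cite{HKM}, which does not affect the theorem. The further results
of~\cite{HKM} on separators and tree decompositions are not treated here.

Several ingredients are due to others. Growing clouds by truncated breadth-first
search, and running ordinary algorithms on the contracted graph, are ideas
of~\cite{HKM}. Two levels of pieces above a lookup table is the design
of~\cite{BF}, of which our encoding is a variant. Setting aside vertices of high
degree is a standard device. Contracting heavy stars is due to Czygrinow,
Ha\'n\'ckowiak and Wawrzyniak~\cite{CHW}. Levi and Ron~\cite{LR} keep the parts
small during such contractions by means of a separator theorem. Closest to our
second step is the work of Chang~\cite{Chang}, who omits merges along light
edges in order to control the conductance of clusters.

Later work on succinct planar encodings~\cite{KM,EKM,Meintrup} takes its
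$O(n)$-bit construction from~\cite{HKM}. Meintrup~\cite{Meintrup} points out
that the compressed dictionaries in that construction are only known to be
constructible in expected linear time. Our time bound is deterministic.
Lu~\cite{Lu} constructs succinct encodings of minor-free graphs in deterministic
linear time, but we know of no $O(n)$-bit bound on the working memory of that
method. The linear-time separator algorithm of Bonnet et al.~\cite{BKLLM} offers
an alternative to~\cite{KR}, but substituting it in~\cite{HKM} would leave the
cloud types and meta nodes in place.

Section~\ref{sec:background} fixes the model and the tools.
Section~\ref{sec:coarsening} divides a graph into pieces, and
Section~\ref{sec:encoding} turns divisions into an encoding of planar graphs.
Section~\ref{sec:general} adds the one counting argument needed for
$H$-minor-free graphs.

\section{Background}\label{sec:background}

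We use the model of~\cite{HKM}, a word RAM with word size $\Omega(\log n)$. The
input is a simple graph $G=(V,E)$ on $V=[n]=\{1,\dots,n\}$, given as read-only
adjacency arrays with crosspointers between the two arcs of each edge. It need
not be connected. Space is the number of bits of working memory. We write
$\log x$ for $\max\{1,\log_2x\}$. For $C\subseteq V$, let $N(C)$ be the set of
vertices outside $C$ with a neighbor in $C$, and let
$\vol(C)=\sum_{v\in C}\deg(v)$ be the \emph{volume} of $C$. Here and below,
$\deg$ is the degree in $G$.

Throughout, $G$ belongs to an infinite class $\G$ defined by a fixed, finite,
nonempty set of excluded minors. This covers planar graphs and $H$-minor-free
graphs. Constants may depend on $\G$, and $\Ent$ is the entropy of $\G$.

By a theorem of Mader~\cite{Mader}, there is an integer $d\ge1$ such that every
nonempty graph in $\G$ has a vertex of degree at most $d$. For planar graphs we
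can take $d=5$. Repeatedly remove such a vertex and direct its remaining edges
away from it. In linear time this yields an orientation with out-degrees at most
$d$, and greedy coloring in the reverse order yields a proper coloring with
$d+1$ colors. In particular $|E|\le dn$. We need two more consequences, the
first of which is the inequality of Chiba and Nishizeki~\cite{CN} with arbitrary
weights.

\begin{lemma}\label{lem:sparse}
Let $F\in\G$ and $c=d(d+1)$.
\begin{enumerate}
\item[(a)] Every $f\colon V(F)\to\mathbb{R}_{\ge0}$ satisfies
$\sum_{xy\in E(F)}\min\{f(x),f(y)\}\le d\sum_{x\in V(F)}f(x)$.
\item[(b)] $E(F)$ can be partitioned in linear time into $c$ star forests, that
is, unions of vertex-disjoint stars.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), bound each minimum by the value of $f$ at the tail of the edge. For
(b), fix a color and $j\in[d]$, and take the $j$th outgoing edge of every vertex
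of that color that has one. Each tail has one such edge and no head is a tail,
so these edges form a star forest.
\end{proof}

The first data structure supports $\op{rank}(i)$, the number of ones among the
first $i$ bits of a bitvector, and $\op{select}(i)$, the position of its $i$th
one.

\begin{lemma}[see \cite{BH}]\label{lem:rank}
A bitvector of length $\ell$ can be prepared for constant-time $\op{rank}$ and
$\op{select}$ queries in $O(\ell)$ time with $O(\ell)$ bits.
\end{lemma}

Write a one followed by $\deg(v)$ zeros for each $v\in V$. Then
$\op{select}(v)+j$ is a unique address of value $O(n)$ for the $j$th arc of $v$.
So $O(n)$ bits provide a constant number of \emph{flags} for each vertex and
each edge, with constant-time access. An edge flag is kept at both arcs by means
of the crosspointers.

The second data structure is the deterministic dictionary of Hagerup, Miltersen
and Pagh, which we need only for universes of polynomial size.

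\begin{lemma}[\cite{HMP}]\label{lem:dict}
A map with at most $z$ keys, whose keys and values have $O(\log z)$ bits, can be
stored in $O(z\log z)$ bits such that membership tests and lookups take constant
time. The construction is deterministic and takes $O(z\log z)$ steps on numbers
of $O(\log z)$ bits.
\end{lemma}

We use this with $z=\Theta(n/\log^2n)$. The construction then touches
$O(n/\log n)$ memory cells. It therefore runs in $O(n)$ time and $O(n)$ bits,
even if the touched cells have to be kept in a balanced search tree.

\section{Coarsening and Dividing a Graph}\label{sec:coarsening}

Let $K=\lceil\log^2n\rceil$, and assume that $n$ exceeds a suitable constant.
A list of $O(n/K)$ numbers of $O(\log n)$ bits occupies $O(n/\log n)$ bits and
can be sorted in $O(n/\log n)$ time. Data of this size can thus be handled by
ordinary algorithms.

Call a vertex a \emph{hub} if its degree exceeds $K$. There are at most $2dn/K$
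hubs. Let $G'$ arise from $G$ by deleting the hubs and then all components with
fewer than $K$ vertices. A \emph{clustering} is a partition of $V(G')$ into
connected sets, called \emph{clusters}. Contracting them gives the \emph{cluster
graph}, which is a minor of $G$ and hence lies in $\G$. Each of its nodes
records the size of its cluster. The \emph{weight} of an edge $CD$ is the number
of edges of $G$ between the clusters $C$ and $D$. Our first clustering is made
from the clouds of~\cite{HKM}.

\begin{lemma}\label{lem:clusters}
In $O(n)$ time and $O(n)$ bits we can compute a clustering with
$K\le|C|\le K^3$ for all clusters $C$, together with its cluster graph.
Afterwards a cluster $C$ can be listed in $O(\vol(C))$ time, given its node or
one of its vertices.
\end{lemma}
\begin{proof}
While some non-hub is unvisited, start a breadth-first search from it through
unvisited non-hubs. Stop when the search has visited $K$ vertices or cannot
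continue. The visited set is a \emph{big cloud} if it has $K$ vertices and a
\emph{small cloud} otherwise. Flag the edges of the search tree as tree edges.

When a small cloud is completed, it has no unvisited non-hub neighbor. So it is
adjacent to no later cloud, and no two small clouds are adjacent. If it is
adjacent to a big cloud, flag one edge leading to a big cloud as a tree edge.
Otherwise it is one of the components deleted in the definition of $G'$. For
each cloud we scan only the adjacency arrays of its own vertices, so all this
takes $O(n)$ time.

The tree edges in $G'$ form a spanning forest, whose trees are our clusters. A
cluster consists of one big cloud and at most $K^2$ small ones, so its size is
between $K$ and $K+K^2(K-1)\le K^3$. We list it by traversing its tree, with a
stack of $O(K^3\log n)=o(n)$ bits. Its \emph{root} is the first vertex of its
big cloud. We number the at most $n/K$ clusters by applying
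Lemma~\ref{lem:rank} to the bitvector of roots, and list each cluster once to
find its size and volume.

To find the edges of the cluster graph, process the clusters $C$ by
nonincreasing volume. Flag the vertices of $C$ temporarily and scan their edges.
On meeting an uncounted edge to a non-hub $u\notin C$, list the cluster $D$ of
$u$, count its edges to $C$, and flag them as counted. This gives the edge $CD$
and its weight in $O(\vol(D))$ time. All edges of $G'$ that leave an earlier
cluster have been counted already, so $\vol(D)\le\vol(C)$. Thus each edge $CD$
is found once, at cost $O(\min\{\vol(C),\vol(D)\})$. By
Lemma~\ref{lem:sparse}(a) these costs sum to $O(\vol(V))=O(n)$.
\end{proof}

A constant fraction of all edges may still run between clusters. We reduce this
fraction to $O(1/K)$ by merging stars of clusters.

\begin{lemma}\label{lem:cut}
In $O(n)$ time and $O(n)$ bits we can compute a set $X$ of $O(n/K)$ vertices,
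containing all hubs, such that every component of $G-X$ has at most
$K^{O(\log K)}$ vertices.
\end{lemma}
\begin{proof}
Start from Lemma~\ref{lem:clusters}, and let $s_i=K^{3+2i}$ and
$t=\lceil c\ln K\rceil$. In round $i=1,\dots,t$, split the current cluster graph
into $c$ star forests by Lemma~\ref{lem:sparse}(b) and take one of largest
weight. For each of its stars, merge the clusters of the star if they have at
most $s_i$ vertices in total, and skip the star otherwise. After round $i$ all
clusters are connected and have at most $s_i$ vertices.

Let $W_i$ be the total edge weight after round $i$, so $W_0\le dn$. Consider a
star skipped in round $i$. Its center has at most $s_{i-1}$ vertices, each of
degree at most $K$. Hence the star has weight at most $Ks_{i-1}=s_i/K$, while
its clusters contain more than $s_i$ vertices. The stars are disjoint, so the
skipped stars have total weight at most $n/K$. The chosen forest has weight at
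least $W_{i-1}/c$. Therefore
\[
  W_i\le\Bigl(1-\frac1c\Bigr)W_{i-1}+\frac nK,
  \qquad\text{and so}\qquad
  W_t\le e^{-t/c}dn+\frac{cn}{K}\le\frac{(d+c)n}{K}.
\]
Let $X$ consist of the hubs and the ends of the $W_t$ edges between different
final clusters. Then $|X|=O(n/K)$. A component of $G-X$ lies in a final cluster
or in a deleted component with fewer than $K$ vertices, so it has at most
$s_t=K^{O(\log K)}$ vertices.

The rounds use only the cluster graph and a table that gives the current cluster
of each initial cluster. These consist of $O(n/K)$ numbers. Each of the
$O(\log\log n)$ rounds takes $O(n/\log n)$ time, including a sort to combine
parallel edges. To find $X$, take the final clusters in turn. Flag the vertices
of one by listing its initial clusters, add to $X$ those with an unflagged
non-hub neighbor, and clear the flags. This takes $O(n)$ time in total.
\end{proof}

There may be $\Omega(n)$ components in $G-X$, so we have to group them. A
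\emph{division} of $G$ consists of a set $X\subseteq V$ and a partition
$I_1,\dots,I_p$ of $V\setminus X$ such that each \emph{boundary} $B_i=N(I_i)$ is
contained in $X$. The \emph{piece} $P_i$ has vertex set $I_i\cup B_i$ and
contains the edges with an end in $I_i$. Every edge of $G$ lies in exactly one
of $G[X],P_1,\dots,P_p$. An arbitrary grouping can have total boundary size
$\Omega(n)$. We avoid this by letting the vertices of $X$ collect their adjacent
components, smallest degree first.

\begin{theorem}\label{thm:division}
There is a nondecreasing function $r(n)=2^{O((\log\log n)^2)}$ such that, in
$O(n)$ time and $O(n)$ bits, we can compute a division of $G$ in which
\begin{enumerate}
\item[(i)] $|X|+p+\sum_i|B_i|=O(n/K)$, and
\item[(ii)] every piece has at most $r(n)$ vertices, and every piece but the
last has at least $K$.
\end{enumerate}
The set $X$ is computed first. The pieces are then produced one at a time, in
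the input format and with the names that their vertices have in $G$.
\end{theorem}
\begin{proof}
For bounded $n$ take $X=V$. Otherwise take $X$ from Lemma~\ref{lem:cut} and sort
it by nondecreasing degree. For each $x\in X$ in this order, scan the neighbors
of $x$ and explore every component of $G-X$ that is met for the first time. We
say that $x$ \emph{owns} these components. Finally explore the components
without a neighbor in $X$. Cut the resulting sequence of components into
consecutive groups of $K$, the last possibly shorter, and let $I_i$ be the union
of the $i$th group. Then $p\le n/K+1$. Since $I_i$ contains no hub,
$|B_i|\le K|I_i|$. So every piece has at most $K^{O(\log K)}$ vertices, and (ii)
follows.

For (i), let $F\in\G$ be the graph on $X$ obtained by contracting each owned
component into its owner and deleting the other components. A vertex $x$ owns at
most $\deg(x)$ components. They are consecutive, so they meet at most
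\[
  f(x)=\deg(x)/K+2
\]
groups. For each pair $(y,i)$ with $y\in B_i$, choose a component in $I_i$
adjacent to $y$, and let $x$ be its owner. If $x=y$, charge the pair to $x$.
Otherwise $x$ precedes $y$ and $xy\in E(F)$, and we charge the pair to this
edge. A vertex $x$ is charged at most $f(x)$ times. An edge $xy$ with $x$ before
$y$ is charged at most $f(x)=\min\{f(x),f(y)\}$ times. By
Lemma~\ref{lem:sparse}(a),
\[
  \sum_i|B_i|\le(d+1)\sum_{x\in X}f(x)
  \le(d+1)\Bigl(\frac{2dn}{K}+2|X|\Bigr)=O(n/K).
\]

The graph $F$ is not computed. The exploration uses visited flags and scans each
adjacency array once. It sees all edges of $P_i$ while exploring $I_i$, and we
keep only the edge list of the current piece. To number the vertices of that
piece consecutively, insert their names into a trie of depth two and fan-out
$\lceil\sqrt n\rceil$. Arrays for its at most $r(n)+1$ inner nodes are
initialized once, in $o(n)$ time and bits, and are emptied after each piece by
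undoing the insertions. The renumbered edge list is turned into adjacency arrays
with crosspointers in linear time and $O(r(n)\log n)=o(n)$ bits.
\end{proof}

\section{Application: Succinct Encodings of Planar Graphs}\label{sec:encoding}

As in~\cite{BF,HKM}, we encode unlabeled graphs. An \emph{encoding} of $G$
chooses a bijective \emph{labeling} $V\to[n]$ and answers queries in terms of
these labels. It tests adjacency and returns degrees in constant time, and it
lists the neighbors of a vertex in constant time per neighbor. The labeling is
reported during the construction as a stream of pairs and is not stored.

Encodings of the pieces of a division combine into an encoding of $G$. The idea
is to concatenate the label ranges of the pieces and to record the few
exceptions in dictionaries. Let $n_i=|V(P_i)|$.

\begin{lemma}\label{lem:glue}
Suppose that a subroutine returns, for each piece $P_i$ of
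Theorem~\ref{thm:division}, an encoding with $\ell_i=O(n_i)$ bits and its
labeling. Then we can construct an encoding of $G$ with
$\sum_i\ell_i+O(n/\log n)$ bits. Apart from the subroutine calls, which are made
one at a time, this takes $O(n)$ time and $O(n)$ bits.
\end{lemma}
\begin{proof}
\emph{Labels.} Label the vertices of $X$ by their ranks $1,\dots,|X|$ in the
bitvector of $X$. Let $o_i=|X|+n_1+\dots+n_{i-1}$, and give the vertex with
label $j$ in $P_i$ the \emph{slot} $o_i+j$. With $b=\sum_i|B_i|$, the slots are
$|X|+1,\dots,n+b$. A vertex of $X$ has one slot for each piece that contains it.
A vertex outside $X$ has exactly one slot, which becomes its label if it is at
most $n$. There are $n-|X|$ slots up to $n$, and also $n-|X|$ vertices outside
$X$. So the vertices still unlabeled are exactly as many as the slots up to $n$
that belong to vertices of $X$, and they receive these numbers as labels.

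\emph{Data.} Besides the concatenated encodings of the pieces we store the
following.
\begin{enumerate}
\item For each piece, $o_i$ and the position and $O(1)$ parameters (sizes, field
widths and offsets) of its encoding. For every $K$th slot, beginning with the
first, the number of its piece.
\item The map from slots to labels, and the map from labels greater than $|X|$
to slots. Each differs from the identity at no more than $2b$ arguments, and we
store only these, in a dictionary.
\item For each $x\in X$, its degree, the list of its neighbors in $X$ and the
list of its slots.
\item A dictionary of the edges of $G[X]$, and a dictionary that maps $(x,i)$ to
the label of $x$ in $P_i$ whenever $x\in B_i$.
\end{enumerate}
Since $G[X]$ has at most $d|X|$ edges, Theorem~\ref{thm:division}(i) and
Lemma~\ref{lem:dict} bound all this by $O((n/K)\log n)=O(n/\log n)$ bits.

\emph{Queries.} By Theorem~\ref{thm:division}(ii), a slot lies in the piece of
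the last sampled slot up to it or in the next piece. So items 1 and 2 translate
in constant time from a label in a piece to the label in $G$, and from a label
greater than $|X|$ to its piece and its label there.

A vertex $u\in I_i$ has all its edges in $P_i$, so the encoding of $P_i$ gives
its degree and its neighbors. To test whether $u$ is adjacent to $v$, find the
label of $v$ in $P_i$, by item 4 if $v\in X$ and by translation otherwise. If
$v$ is not in $P_i$ the answer is no, and otherwise we ask $P_i$. Adjacency
within $X$ and degrees of vertices of $X$ are stored. The neighbors of $x\in X$
are its neighbors in $X$, followed by its neighbors in the piece of each of its
slots. No neighbor is repeated, and each slot contributes at least one because
$B_i=N(I_i)$. Hence the time per neighbor is constant.

\emph{Construction.} Encode each piece when it is produced, append the result,
and go through its slots in increasing order. Push each slot up to $n$ that
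belongs to a vertex of $X$ onto a stack. Pop a label for each vertex outside $X$
whose slot exceeds $n$. All pushes precede all pops. This pass and one scan of
the adjacency arrays of $X$ yield the labeling and the $O(n/K)$ entries of items
1--4. Finally sort the entries and apply Lemma~\ref{lem:dict}. The whole
encoding has $O(n)$ bits, so it can be assembled in working memory.
\end{proof}

After two levels of division the pieces are small enough to be looked up in a
table.

\begin{lemma}\label{lem:encode}
If $\Ent(n)/n$ has a finite limit $\gamma$, then an encoding of $G$ with
$\Ent(n)+o(n)$ bits can be constructed in $O(n)$ time and $O(n)$ bits.
\end{lemma}
\begin{proof}
A piece of a piece of $G$ has at most
$\rho=r(r(n))=2^{O((\log\log\log n)^2)}$ vertices, and $\rho^2=o(\log n)$. For
each $k\le\rho$, tabulate one representative of every isomorphism class of
$k$-vertex graphs in $\G$, with its adjacency matrix, degrees and neighbor
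lists. For every adjacency matrix of a graph in $\G$ on $[k]$, also tabulate the
index of its representative and an isomorphism to it. By brute force, including
the tests for the excluded minors, this takes $2^{O(\rho^2)}=n^{o(1)}$ time and
bits. The table is stored once. A graph in $\G$ with $k\le\rho$ vertices is now
encoded by an index of $\lceil\Ent(k)\rceil$ bits. We find the index and the
labeling in $O(k)$ time by writing the adjacency matrix into one word.

Lemma~\ref{lem:glue} with this subroutine encodes every graph in $\G$ with
$k\le r(n)$ vertices in $O(k)$ time and $O(r(n)\log n)=o(n)$ bits of working
memory. Here the lemma is used with $k$ in place of $n$, also in the definition
of $K$. Lemma~\ref{lem:glue} with the resulting subroutine encodes $G$ in $O(n)$
time and $O(n)$ bits.

It remains to bound the lengths, which also verifies the hypothesis
$\ell_i=O(n_i)$ in both applications. Not counting the table, the indices encode
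$k$-vertex graphs with at most $\gamma k+o(k)$ bits. We claim that
Lemma~\ref{lem:glue} preserves this property. If the subroutine has it, then for
each $\eta>0$ there is a constant $a_\eta$ with
$\ell_i\le(\gamma+\eta)n_i+a_\eta$ for all pieces. The division of a $k$-vertex
graph has $\sum_in_i\le k+o(k)$ and $p=o(k)$. So the combined length is at most
\[
  (\gamma+\eta)\sum_in_i+a_\eta p+O(k/\log k)\le(\gamma+\eta)k+o(k).
\]
As $\eta$ is arbitrary, the claim follows. Including the table, $G$ is thus
encoded with $\gamma n+o(n)=\Ent(n)+o(n)$ bits.
\end{proof}

For planar graphs the limit is known to exist~\cite{DVW}, and
Lemma~\ref{lem:limit} below proves this again. We obtain the planar case of the
theorem.

\begin{theorem}\label{thm:planar}
Let $\Ent$ be the entropy of planar graphs. Given an $n$-vertex planar graph, a
deterministic algorithm with $O(n)$ time and $O(n)$ bits constructs an encoding
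with $\Ent(n)+o(n)$ bits that answers adjacency and degree queries in constant
time and neighborhood queries in constant time per neighbor.
\end{theorem}

\section{Extension to $H$-Minor-Free Graphs}\label{sec:general}

The algorithm did not use planarity, so only the hypothesis of
Lemma~\ref{lem:encode} remains to be checked. It is known that cutting a graph
into pieces gives $\Ent(n)=O(n)$~\cite{BBK}. Packing the pieces into subgraphs
of one prescribed size gives convergence as well.

\begin{lemma}\label{lem:limit}
For every class $\G$ as in Section~\ref{sec:background}, $\Ent(n)/n$ has a
finite limit.
\end{lemma}
\begin{proof}
Let $k$ be large and $k^2\le n\le k^4$. Divide an $n$-vertex graph $G\in\G$ by
Theorem~\ref{thm:division}. Then $G$ is the union of the pieces, the single
edges of $G[X]$ and the single vertices of $X$. These subgraphs have at most
$r(n)$ vertices each, and their vertex counts sum to $n+O(n/K)$. Pack them
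greedily by vertex count into bins of capacity $k$. Every bin but the last is
filled to more than $k-r(n)$. Since $r(n)/k=O(1/K)$ and $k=O(n/K)$, there is a
number $q$, depending only on $n$ and $k$, such that $qk=n+O(n/K)$ and $q$ bins
suffice. Some of them may stay empty.

Take the union of each bin and add further vertices of $G$ until it has exactly
$k$. Now $G$ is the union of $q$ subgraphs with $k$ vertices, all in $\G$. It is
recovered from their disjoint union by identifying $qk-n$ pairs of vertices. So
$q$ isomorphism classes and $qk-n$ pairs from $[qk]$ determine $G$ up to
isomorphism, and
\[
  \Ent(n)\le q\,\Ent(k)+2(qk-n)\log(qk)
  \le\bigl(n+O(n/K)\bigr)\frac{\Ent(k)}{k}+O(n/\log n).
\]
Put $g(n)=1+\Ent(n)/n$. We have shown that, for some constant $a$ and all large
$k$,
\[
  g(n)\le e^{a/\log n}\,g(k)\qquad\text{whenever }k^2\le n\le k^4 .
\]
For any $n\ge k^2$, apply this along the sequence $k,k^2,k^4,\dots,k^{2^j},n$,
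where $j\ge0$ is chosen with $k^{2^{j+1}}\le n<k^{2^{j+2}}$. The exponents sum
to at most $\sum_{i\ge1}a/(2^i\log k)=a/\log k$. Hence
$\limsup_ng(n)\le e^{a/\log k}g(k)<\infty$ for all large $k$. Letting $k$ tend
to infinity gives $\limsup g\le\liminf g$.
\end{proof}

Lemmas~\ref{lem:encode} and~\ref{lem:limit} together give the general statement.

\begin{theorem}\label{thm:general}
Fix a graph $H$, and let $\Ent$ be the entropy of $H$-minor-free graphs. Given
an $n$-vertex $H$-minor-free graph, a deterministic algorithm with $O(n)$ time
and $O(n)$ bits constructs an encoding with $\Ent(n)+o(n)$ bits that answers
adjacency and degree queries in constant time and neighborhood queries in
constant time per neighbor. The same holds for every fixed finite nonempty set
of excluded minors.
\end{theorem}

\begin{thebibliography}{99}

\bibitem{BH}
T.~Baumann and T.~Hagerup.
Rank-select indices without tears.
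In \emph{Proc.\ WADS}, 2019. arXiv:1709.02377.

\bibitem{BBK}
D.~K. Blandford, G.~E. Blelloch, and I.~A. Kash.
Compact representations of separable graphs.
In \emph{Proc.\ SODA}, pages 679--688, 2003.

\bibitem{BF}
G.~E. Blelloch and A.~Farzan.
Succinct representations of separable graphs.
In \emph{Proc.\ CPM}, pages 138--150, 2010.

\bibitem{BKLLM}
\'E.~Bonnet, T.~Korhonen, H.~Le, J.~Li, and T.~Masa\v{r}\'ik.
Separator theorem for minor-free graphs in linear time.
arXiv:2512.01587, 2025.

\bibitem{Chang}
Y.-J. Chang.
Efficient distributed decomposition and routing algorithms in minor-free
networks and their applications.
In \emph{Proc.\ PODC}, 2023. arXiv:2304.04699.

\bibitem{CN}
N.~Chiba and T.~Nishizeki.
Arboricity and subgraph listing algorithms.
\emph{SIAM J. Comput.}, 14(1):210--223, 1985.

\bibitem{CHW}
A.~Czygrinow, M.~Ha\'n\'ckowiak, and W.~Wawrzyniak.
Fast distributed approximations in planar graphs.
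In \emph{Proc.\ DISC}, pages 78--92, 2008.

\bibitem{DVW}
A.~Denise, M.~Vasconcellos, and D.~J.~A. Welsh.
The random planar graph.
\emph{Congr.\ Numer.}, 113:61--79, 1996.

\bibitem{EKM}
M.~Elberfeld, F.~Kammer, and J.~Meintrup.
Space-efficient depth-first search via augmented succinct graph encodings.
In \emph{Proc.\ ISAAC}, article 29, 2025. arXiv:2504.19547.

\bibitem{HMP}
T.~Hagerup, P.~B. Miltersen, and R.~Pagh.
Deterministic dictionaries.
\emph{J. Algorithms}, 41(1):69--85, 2001.

\bibitem{HKM}
N.~Hammer, F.~Kammer, and J.~Meintrup.
Space-efficient graph coarsening with applications to succinct planar encodings.
arXiv:2205.06128. Conference version by F.~Kammer and J.~Meintrup in
\emph{Proc.\ ISAAC}, article 62, 2022.

\bibitem{KM}
F.~Kammer and J.~Meintrup.
Succinct planar encoding with minor operations.
In \emph{Proc.\ ISAAC}, article 44, 2023. arXiv:2301.10564.

\bibitem{KR}
K.~Kawarabayashi and B.~Reed.
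A separator theorem in minor-closed classes.
In \emph{Proc.\ FOCS}, pages 153--162, 2010.

\bibitem{LR}
R.~Levi and D.~Ron.
A quasi-polynomial time partition oracle for graphs with an excluded minor.
\emph{ACM Trans.\ Algorithms}, 11(3), 2015. arXiv:1302.3417.

\bibitem{LT}
R.~J. Lipton and R.~E. Tarjan.
A separator theorem for planar graphs.
\emph{SIAM J. Appl.\ Math.}, 36(2):177--189, 1979.

\bibitem{Lu}
H.-I Lu.
An optimal multiple-class encoding scheme for a graph of bounded Hadwiger
number.
arXiv:2307.01500, 2023.

\bibitem{Mader}
W.~Mader.
Homomorphieeigenschaften und mittlere Kantendichte von Graphen.
\emph{Math.\ Ann.}, 174:265--268, 1967.

\bibitem{Meintrup}
J.~Meintrup.
Breadth-first search in succinct planar graphs.
arXiv:2607.06221, 2026.

\end{thebibliography}
\end{document}
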